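\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}

\begin{document}

\title[Almost all quadratic monomial algebras fail the WLP]{Almost all artinian quadratic monomial algebras fail the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all artinian algebras defined by quadratic monomials fail the weak Lefschetz property, and that they do so in an unbounded number of degrees. More generally, the algebra of the random graph $G(n,p)$ fails the property with high probability whenever $np\to\infty$ and $p\le 1-12/\log n$. For denser graphs, in characteristic zero, the property is gained and lost arbitrarily many times as $p$ increases, and we locate these transitions. We also show that for every $d\ge2$, almost all level quadratic monomial algebras of socle degree $d$ fail to have maximal rank in every degree $k$ with $d/2\le k<d$.
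\end{abstract}
\maketitle

\section{Introduction}

Stanley showed in 1980 that monomial complete intersections have the strong Lefschetz property in characteristic zero \cite{S}. One additional monomial can destroy even the weak Lefschetz property (WLP), as the ideal $(x^3,y^3,z^3,xyz)$ of Brenner and Kaid shows \cite{BK}. This raises the question of which behavior is the rule for monomial algebras, and which is the exception.

The first case is that of quadratic monomials. Here the artinian algebras are exactly the rings
\[
A(G)=\frac{\K[x_1,\dots,x_n]}{I(G)+(x_1^2,\dots,x_n^2)},
\]
where $I(G)$ is the edge ideal of a graph $G$ on $[n]=\{1,\dots,n\}$. The WLP of $A(G)$ has so far been decided for special families, such as paths and cycles \cite{NT} and tadpole graphs \cite{HPS}. Holleben and Nicklasson \cite{HN} proved that it fails for the whiskering of a graph with a large independent set. They conjectured that an independent set of size three suffices, and this was recently proved by Hoa \cite{Hoa}. Their work led them to suggest that the WLP is rare among level quadratic monomial algebras.

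Little is known about typical algebras. Nagel and Petrovi\'c \cite{NP} studied several models of random monomial algebras, and their computations indicate that failure is uncommon in most of their models of level algebras. Holleben \cite{Ho} found a window of densities in which a monomial algebra attached to the Linial--Meshulam random complex fails the WLP.

Our first result settles the question for quadratic monomial algebras. Let $G(n,p)$ be the random graph on $[n]$ in which each edge appears independently with probability $p$. For $p=1/2$ all graphs, and hence all the algebras above, are equally likely. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[{\bf Almost all graphs fail the WLP}]\label{t:main}
Let $\K$ be any field and $G=G(n,p)$.
\begin{enumerate}
\item If $np\to\infty$ and $p\le 1-12/\log n$, then whp $A(G)$ fails the WLP.
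\item Let $0<p<1$ be fixed and $b=1/(1-p)$. There is a constant $C$ such that whp the map $A(G)_k\to A(G)_{k+1}$ given by multiplication by $x_1+\dots+x_n$ is injective for all $k\le \log_b n-2\log_b\log n-C$, and is neither injective nor surjective for all $k$ with
\[
\log_b n-2\log_b\log n+C\ \le\ k\ \le\ \log_b n-\log_b\log n-C .
\]
\end{enumerate}
\end{theorem}

Complete graphs have the WLP, so something must change as $p$ approaches $1$. It turns out that there is no single threshold. Instead, the probability of the WLP rises and falls arbitrarily many times.

\begin{theorem}[{\bf A roller coaster for the WLP}]\label{t:phases}
Fix an integer $k\ge1$ and $0<\varepsilon<1$. Let $G=G(n,p)$ and $q=1-p$.
\begin{enumerate}
\item If $(1+\varepsilon)(k+1)\le nq^k\le(1-\varepsilon)\frac{k+1}{2}\log n$, then whp $A(G)$ fails the WLP.
\item If $nq^k\ge(1+\varepsilon)\frac{k+1}{2}\log n$ and $nq^{k+1}\to0$, and $\K$ has characteristic zero, then whp $A(G)$ has the WLP.
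\end{enumerate}
In particular, if $q=n^{-a}$ for a fixed $0<a<1$ such that $1/a$ is not an integer, then in characteristic zero whp $A(G)$ has the WLP.
\end{theorem}

The sharp thresholds in Theorem~\ref{t:phases} are those found by Kahle \cite{K14} for the vanishing of the rational cohomology of random flag complexes, and our proof adapts his strategy from \cite{K09,K14}. Two things change. Injectivity is controlled by the opposite end of the spectrum of the links. Surjectivity is not a homological condition, since a large enough simplex already obstructs it. For Theorem~\ref{t:main} the relevant degrees grow with $n$, and for sparse graphs we need a different argument, which compares the independence number with the total number of independent sets.

Our last result confirms the suggestion of Holleben and Nicklasson in each socle degree. By a theorem of Hausel \cite{Ha}, in characteristic zero a level monomial algebra of socle degree $d$ has injective multiplication from degree $k$ to degree $k+1$ for $k<d/2$. We show that typically maximal rank fails in all the remaining degrees.

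\begin{theorem}[{\bf Almost all level algebras fail the WLP}]\label{t:level}
Let $\K$ be any field and $2\le d\le(\log n)^{1/4}$. Choose $A$ uniformly among the artinian level algebras of socle degree $d$ defined by quadratic monomials in $x_1,\dots,x_n$. Then whp multiplication by $x_1+\dots+x_n$ from $A_k$ to $A_{k+1}$ is neither injective nor surjective for every $k$ with $d/2\le k<d$.
\end{theorem}

We do not prove the corresponding statement for level algebras of unrestricted socle degree, which we leave as Conjecture~\ref{c:level}. Our results also do not cover random graphs of bounded average degree.

\section{Background}

\subsection{Graphs and their algebras}

We write $i_k=i_k(G)$ for the number of independent sets of size $k$ in $G$, and $\alpha(G)$ for the largest size of an independent set. The monomials $x_S=\prod_{v\in S}x_v$, with $S$ independent, form a basis of $A=A(G)$, so $\dim A_k=i_k$. The socle of $A$ is spanned by the $x_S$ for which $S$ is maximal under inclusion. Hence $A$ is level of socle degree $d$ exactly when all maximal independent sets have size $d$. Such graphs are called \emph{well-covered}.

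Put $L=x_1+\dots+x_n$, and let
\[
\mu_k\colon A_k\to A_{k+1}
\]
be multiplication by $L$. An algebra has the WLP if multiplication by some linear form is injective or surjective in each degree. For monomial algebras it suffices to test $L$ \cite[Proposition 2.2]{MMN}. If $\mu_j$ is surjective, then so is $\mu_k$ for all $k\ge j$, because $A/(L)$ is generated in degree one. In the monomial bases, the transpose of $\mu_k$ is the operator $\partial=\sum_v\partial/\partial x_v$; see \cite[Lemma 3.9]{HN}.

We will use one case of Stanley's theorem \cite{S}. In characteristic zero, multiplication by $z_1+\dots+z_r$ on $\K[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2)$ is surjective from degree $k-1$ to degree $k$ if $r\le2k-1$. Transposing gives the following.

\begin{lemma}\label{l:boolean}
In characteristic zero, if $g$ is a nonzero combination of squarefree monomials of degree $k$ and $\partial g=0$, then $g$ involves at least $2k$ variables.
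\end{lemma}

\subsection{Random graphs}

Throughout, $q=1-p$, and logarithms without a base are natural. The complement $\overline G$ of $G=G(n,p)$ is distributed as $G(n,q)$. Inequalities are claimed for sufficiently large $n$. Besides the inequalities of Markov, Chebyshev, Chernoff and Paley--Zygmund, we use the following results.

\begin{theorem}[\cite{F}]\label{t:frieze}
Suppose that $D=np\to\infty$ and $p\to0$. For each fixed $\varepsilon>0$, whp
\[
\Big|\alpha(G(n,p))-\frac2p(\log D-\log\log D+1-\log2)\Big|\le\frac{\varepsilon}{p}.
\]
\end{theorem}

\begin{theorem}[\cite{BLM}]\label{t:blm}
Let $X\ge0$ be a function of independent random variables $\xi_1,\dots,\xi_n$. Suppose that for each $v$ there is a function $X_v$ of the variables other than $\xi_v$ such that
\[
0\le X-X_v\le1\qquad\text{and}\qquad\sum_v(X-X_v)\le X.
\]
Then for $t>0$ each of the events $X\ge\E X+t$ and $X\le\E X-t$ has probability at most $\exp\big(-t^2/(2\E X+2t/3)\big)$.
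\end{theorem}

The \emph{normalized adjacency matrix} of a graph without isolated vertices has $(u,v)$ entry $(\deg u\deg v)^{-1/2}$ if $uv$ is an edge, and $0$ otherwise. The next statement is the case $\delta=1/2$, $\epsilon=1$ of \cite[Theorem 1.1]{HKP}.

\begin{theorem}[\cite{HKP}]\label{t:hkp}
There is a constant $C$ with the following property. Let $q\ge(\log m)/m$ and $\delta=q(m-1)$. With probability at least
\[
1-Cme^{-\delta}-C\exp(-\delta^{1/4}\log m),
\]
all eigenvalues but the largest of the normalized adjacency matrix of the largest component of $G(m,q)$ have absolute value less than $C/\sqrt\delta$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.4.8]{V}}]\label{t:norm}
There is a constant $C_0$ with the following property. A symmetric $m\times m$ matrix whose entries on and above the diagonal are independent, have mean zero and lie in $[-1,1]$ has operator norm at most $C_0\sqrt m$ with probability at least $1-4e^{-m}$.
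\end{theorem}

The last result is due to Kolaitis, Pr\"omel and Rothschild \cite{KPR} when $d$ is fixed. We state it for the complementary graphs.

\begin{theorem}[\cite{BBCLMS}]\label{t:kpr}
Let $2\le d\le(\log n)^{1/4}$. Among the graphs $G$ on $[n]$ with $\alpha(G)\le d$, the proportion whose vertex set is a union of $d$ cliques tends to $1$.
\end{theorem}

\section{Lefschetz maps of graphs}

In this section we give conditions on an arbitrary graph $G$ that force or prevent injectivity and surjectivity of $\mu_k$. The first lemma is elementary. Its second part uses the same kind of polynomial as \cite[Theorem 3.10]{HN}.

\begin{lemma}\label{l:obstruction}
\begin{enumerate}
\item If $G$ has a maximal independent set of size $k$, then $\mu_k$ is not injective.
\item If $A(G)$ has the WLP and $2\le 2k\le\alpha(G)$, then $i_0\le i_1\le\dots\le i_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
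If $S$ is maximal then $Lx_S=0$, which gives (1). For (2), suppose that $\{1,\dots,2k\}$ is independent. The nonzero element $\prod_{j=1}^k(x_{2j-1}-x_{2j})$ is annihilated by $\partial$, so $\mu_{k-1}$ is not surjective. Then none of $\mu_0,\dots,\mu_{k-1}$ is surjective, and by the WLP they are all injective.
\end{proof}

For injectivity we use a signless version of Garland's method \cite{G}.

\begin{definition}
A graph $H$ is \emph{$k$-positive} if the real quadratic form
\[
Q_H(y)=\sum_{v}\deg(v)\,y_v^2+2k\sum_{uv\in E(H)}y_uy_v
\]
is positive definite. Equivalently, $H$ has no isolated vertices and all eigenvalues of its normalized adjacency matrix exceed $-1/k$.
\end{definition}

For an independent set $S$ of $G$, let $H_S$ be the subgraph of $\overline G$ induced on the vertices $v\notin S$ such that $S\cup\{v\}$ is independent.

\begin{proposition}\label{p:garland}
Let $\K$ have characteristic zero and let $k\ge1$. If $H_S$ is $k$-positive for every independent set $S$ of size $k-1$, then $\mu_k$ is injective.
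\end{proposition}

\begin{proof}
The matrix of $\mu_k$ has integer entries, so we may assume $\K=\mathbb R$. Take the monomial basis to be orthonormal. Below, $S$, $T$ and $U$ range over independent sets of sizes $k-1$, $k$ and $k+1$. Let $f=\sum_T c_Tx_T$, and let $w(T)$ be the number of sets $U$ containing $T$. Then
\begin{align*}
\|Lf\|^2&=\sum_U\Big(\sum_{u\in U}c_{U\setminus\{u\}}\Big)^2\\
&=\sum_Tw(T)c_T^2+2\sum_S\sum_{uv\in E(H_S)}c_{S\cup\{u\}}c_{S\cup\{v\}}.
\end{align*}
The degree of $v$ in $H_S$ is $w(S\cup\{v\})$, and each $T$ can be written as $S\cup\{v\}$ in $k$ ways. Therefore
\[
k\|Lf\|^2=\sum_SQ_{H_S}\big((c_{S\cup\{v\}})_v\big),
\]
which is positive unless $f=0$.
\end{proof}

\begin{example}
For $k=1$ we have $Q_H=\sum_{uv\in E(H)}(y_u+y_v)^2$. So $\mu_1$ is injective if $\overline G$ has no bipartite component, as was shown by Dao and Nair \cite{DN}.
\end{example}

Failure of surjectivity forces a dense subgraph in the complement.

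\begin{proposition}\label{p:support}
Let $\K$ have characteristic zero and let $k\ge1$. If $\mu_k$ is not surjective, then $\overline G$ has an induced subgraph on vertices $v_1,\dots,v_m$ in which
\begin{enumerate}
\item $\{v_1,\dots,v_k\}$ is a clique,
\item for $i>k$, the vertex $v_i$ is adjacent to all vertices of some clique $Q_i\subseteq\{v_1,\dots,v_{i-1}\}$ of size $k$, and
\item every vertex has degree at least $2k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $0\ne g\in A_{k+1}$ with $\partial g=0$. Its support is a family of $(k+1)$-cliques of $\overline G$. Call two of them neighbors if they share $k$ vertices. The cliques that contribute to any one coefficient of $\partial g$ are pairwise neighbors. Hence the part of $g$ supported on one connected component of this relation is also annihilated by $\partial$, and we may assume that the support is connected. List its members so that each one after the first is a neighbor of an earlier one, and list their vertices in order of first appearance. This gives (1) and (2).

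For a listed vertex $v$, write $g=x_vg_1+g_2$ with $g_1\neq0$ and $g_2$ free of $x_v$. Then $0=\partial g=x_v\partial g_1+g_1+\partial g_2$, so $\partial g_1=0$. By Lemma~\ref{l:boolean}, $g_1$ involves at least $2k$ variables. The corresponding vertices are listed and are adjacent to $v$ in $\overline G$.
\end{proof}

\section{Random graphs failing the weak Lefschetz property}

In this section $G=G(n,p)$ and $\K$ is arbitrary. We begin with the first two moments of the Hilbert function. Put
\[
e_k=\E\, i_k=\binom nkq^{\binom k2},\qquad\text{so that}\qquad \frac{e_{k+1}}{e_k}=\frac{(n-k)q^k}{k+1}.
\]
Two uniformly random $k$-subsets of $[n]$ share exactly $j$ elements with probability at most $\binom kj(k/n)^j\le(k^2/n)^j/j!$. It follows that
\begin{equation}\label{e:second}
\frac{\E\, i_k^2}{e_k^2}\le\sum_{j=0}^k\frac{(k^2/n)^j}{j!}\,q^{-\binom j2}\le\exp\Big(\frac{k^2q^{-(k-1)/2}}{n}\Big).
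\end{equation}

The next proposition finds socle elements in degrees where the Hilbert function is still increasing. Maximal independent sets were counted for fixed $k$ in \cite{K14}, and their least size for fixed $p$ is studied in \cite{CJ}. We need an estimate that is uniform in both parameters.

\begin{proposition}\label{p:window}
Fix $0<\varepsilon<1$. Suppose that $1\le k\le\log^4n$ and
\[
(1+\varepsilon)(k+1)\le nq^k\le(1-\varepsilon)\frac{k+1}{2}\log n.
\]
Then $\mu_k$ is neither injective nor surjective with probability $1-O(n^{-\varepsilon/3})$, uniformly in $k$ and $p$.
\end{proposition}

\begin{proof}
Put $\lambda=nq^k$, so that $1\le\lambda\le\log^5n$ and $q^{-k}\le n$. By \eqref{e:second}, both $i_k/e_k$ and $i_{k+1}/e_{k+1}$ have variance $O(n^{-1/3})$. Since $e_{k+1}/e_k\ge1+\varepsilon/2$, we have $i_{k+1}>i_k$ with probability $1-O(n^{-1/3})$. In that case $\mu_k$ is not surjective.

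Let $Y$ be the number of maximal independent sets of size $k$. Then
\[
\E Y=e_k(1-q^k)^{n-k}\ge e_k\exp(-\lambda-\lambda^2/n).
\]
Let $S$ and $T$ be $k$-sets with $|S\cap T|=j$. A vertex outside $S\cup T$ has a neighbor in both sets with probability $1-2q^k+q^{2k-j}$, and there are at least $n-2k$ such vertices. So $S$ and $T$ are both maximal independent sets with probability at most
\[
q^{2\binom k2-\binom j2}\exp(-2\lambda+\lambda q^{k-j}+4kq^k).
\]
Summing over all pairs gives
\begin{equation}\label{e:maximal}
\frac{\E Y^2}{(\E Y)^2}\le\big(1+O(n^{-1/2})\big)\sum_{j=0}^k\Big(\frac{k^2}{n}\Big)^jq^{-\binom j2}\exp(\lambda q^{k-j}).
\end{equation}
The term with $j=0$ is $\exp(\lambda^2/n)=1+O(n^{-1/2})$. For $1\le j\le k$ put
\[
\varphi(j)=j-\frac{j(j-1)}{2k}\ge\frac j2 .
\]
As $q^{-1}\le n^{1/k}$, we have $n^{-j}q^{-\binom j2}\le n^{-\varphi(j)}$. We claim that
\[
\lambda q^{k-j}\le(1-\varepsilon)\varphi(j)\log n\qquad\text{for }1\le j\le k.
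\]
The left side is convex in $j$ and the right side is concave, so it is enough to check the endpoints. For $j=k$ this is the hypothesis. For $j=1<k$ the left side is at most $\lambda q^{k/2}=\lambda^{3/2}n^{-1/2}=o(1)$. This proves the claim.

Hence the $j$th term in \eqref{e:maximal} is at most $(k^2n^{-\varepsilon/2})^j$ for $j\ge1$, and $\E Y^2/(\E Y)^2=1+O(n^{-\varepsilon/3})$. By Chebyshev's inequality $Y>0$ with probability $1-O(n^{-\varepsilon/3})$. Now apply Lemma~\ref{l:obstruction}(1).
\end{proof}

For sparse graphs the second moment is too large to be used directly. Following the idea of Frieze \cite{F}, we combine it with a concentration inequality. Related estimates for the number of independent sets appear in \cite{CE}. Let $Z(G)=\sum_ki_k(G)=\dim_\K A(G)$.

\begin{lemma}\label{l:selfbounding}
The random variable $X=\log_2Z(G)$ satisfies the hypotheses of Theorem~\ref{t:blm}.
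\end{lemma}

\begin{proof}
We use the argument for combinatorial entropies from \cite{BLM}. Let $\xi_v$ be the set of neighbors of $v$ in $\{1,\dots,v-1\}$. Then $X_v=\log_2Z(G-v)$ does not depend on $\xi_v$, and $Z(G-v)\le Z(G)\le2Z(G-v)$. For a fixed $G$, let $I$ be a uniformly random independent set, and let $\mathrm H$ denote Shannon entropy in base $2$. Han's inequality gives
\[
(n-1)X=(n-1)\mathrm H(I)\le\sum_v\mathrm H(I\setminus\{v\})\le\sum_vX_v,
\]
that is, $\sum_v(X-X_v)\le X$.
\end{proof}

\begin{proposition}\label{p:sparse}
If $np\to\infty$ and $p\le(\log n)^{-3}$, then whp $A(G)$ fails the WLP.
\end{proposition}

\begin{proof}
Put $D=np$ and $\ell=\log D-\log\log D$, and let
\[
s=\Big\lceil\frac{\ell+0.1}{p}\Big\rceil,\qquad r=\Big\lfloor\frac{\ell+0.3}{p}\Big\rfloor .
\]
We first show that the WLP forces $Z(G)$ to be small. For $k\ge s$ we have
\begin{equation}\label{e:ratio}
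\frac{e_{k+1}}{e_k}\le\frac{n\exp(-pk)}{k}\le\exp(-0.1)\frac{\log D}{\ell}\le\exp(-0.09).
\end{equation}
Since $r-s\ge0.2/p-2$, this gives $\sum_{k\ge r}e_k\le(n+1)e_s\exp(-0.017/p)$. As $1/p\ge\log^3n$, Markov's inequality shows that whp
\[
(n+1)\sum_{k\ge r}i_k\le e_s\exp(-0.01/p).
\]
Moreover $1-\log2>0.306$, so whp $2r\le\alpha(G)$ by Theorem~\ref{t:frieze}. If both events hold and $A(G)$ has the WLP, then $i_0\le\dots\le i_r$ by Lemma~\ref{l:obstruction}(2), and therefore
\begin{equation}\label{e:small}
Z(G)\le e_s\exp(-0.01/p).
\end{equation}

It remains to show that whp \eqref{e:small} is false. We have $s\le(\log D)/p$ and $q^{-s}\le\exp((p+p^2)s)\le D$. By \eqref{e:second} and the Paley--Zygmund inequality,
\begin{equation}\label{e:pz}
\Pp\big(Z(G)\ge e_s/2\big)\ge\Pp(i_s\ge e_s/2)\ge\frac14\exp\Big(-\frac{\log^2D}{p\sqrt D}\Big).
\end{equation}
By \eqref{e:ratio} the largest $e_k$ occurs for some $k\le s$, so it is at most $(3n/s)^s\le D^s$. Thus $X=\log_2Z(G)$ satisfies
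\[
\E X\le\log_2\E Z(G)\le\log_2(n+1)+s\log_2D\le\frac{2\log^2D}{p}.
\]
Take $t=0.001/p$. By Lemma~\ref{l:selfbounding} and Theorem~\ref{t:blm}, each of the events $X\ge\E X+t$ and $X\le\E X-t$ has probability at most $\exp(-c/(p\log^2D))$, for an absolute constant $c>0$. This tends to $0$, because $p\log^2D\le1/\log n$. It is also smaller than the right side of \eqref{e:pz}, because $\log^4D=o(\sqrt D)$. Hence $\log_2(e_s/2)<\E X+t$. So whp $X>\log_2(e_s/2)-2t$, which contradicts \eqref{e:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
By Proposition~\ref{p:sparse}, after passing to a subsequence we may assume that $p\ge(\log n)^{-3}$. Put $\rho_k=nq^k/(k+1)$. Then $\rho_0=n$ and $\rho_k\ge q\rho_{k-1}/2$. Let $k$ be the least index with $\rho_k\le(\log n)/4$. Then $k\ge1$ and
\[
\rho_k\ge\frac{q\log n}{8}\ge\frac32 .
\]
In particular $nq^k\ge1$, so $k\le(\log n)/p\le\log^4n$. Now Proposition~\ref{p:window} applies with $\varepsilon=1/2$.
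\end{proof}

\section{Random graphs with the weak Lefschetz property}

We now turn to the degrees in which the maps have maximal rank. Note that for a set $S$ of size $k-1$, the number $m$ of vertices of $H_S$ is binomial with parameters $n-k+1$ and $q^{k-1}$. Given $m$, and given that $S$ is independent, $H_S$ is distributed as $G(m,q)$.

\begin{proposition}\label{p:injective}
Let $\K$ have characteristic zero, and fix $k\ge1$ and $\varepsilon>0$. If $nq^k\ge(1+\varepsilon)\frac{k+1}{2}\log n$, then whp $\mu_k$ is injective.
\end{proposition}

\begin{proof}
Put $\lambda=nq^k$, and fix $\eta>0$ with $(1-2\eta)(1+\varepsilon)>1$. Call a probability \emph{negligible} if it is $O(n^{-c})$ for every $c$. Condition on a given $(k-1)$-set $S$ being independent. Since $\lambda/q=nq^{k-1}\ge n^{1/k}$, we have $|m-\lambda/q|\le\eta\lambda/q$ except with negligible probability. Fix such an $m$, and put
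\[
\beta=nq^{k-1}\exp(-(1-2\eta)\lambda)=o(1).
\]

The probability that $H_S$ is disconnected is at most
\[
\sum_{1\le j\le m/2}\binom mj\exp(-qj(m-j)).
\]
For $j\le\eta m$ the $j$th term is at most $(2\beta)^j$. The other terms add up to at most $2^m\exp(-\eta qm^2/2)$, which is negligible. Next, $q(m-1)\ge(1-2\eta)\lambda\ge\log m$, so Theorem~\ref{t:hkp} applies. Together these show that $H_S$ is $k$-positive, except with probability $O(\beta)$ plus a negligible term.

The expected number of independent $(k-1)$-sets $S$ for which $H_S$ is not $k$-positive is therefore
\[
O\big(n^{k-1}q^{\binom{k-1}2}\beta\big)+o(1)
=O\big(n^{\frac{k+1}2}\lambda^{\frac{k-1}2}\exp(-(1-2\eta)\lambda)\big)+o(1)=o(1).
\]
The result follows from Proposition~\ref{p:garland}.
\end{proof}

For surjectivity we count the subgraphs produced by Proposition~\ref{p:support}. Arguments of this type were used for homology in \cite{K09,Ne}.

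\begin{proposition}\label{p:surjective}
Let $\K$ have characteristic zero, and fix $k\ge1$. If $nq^k\to0$, then whp $\mu_k$ is surjective.
\end{proposition}

\begin{proof}
Suppose that $\mu_k$ is not surjective, and take $v_1,\dots,v_m$ and the cliques $Q_i$ as in Proposition~\ref{p:support}. For $1<i\le k$ put $Q_i=\{v_1,\dots,v_{i-1}\}$. Call the edges from $v_i$ to $Q_i$ \emph{basic}, and call the other edges of the subgraph \emph{extra}.

Let $r=\binom{k+1}2$. For $j\ge k$, the first $j$ vertices span $kj-r$ basic edges. The whole subgraph has at least $km$ edges, so at least $r$ of them are extra. Let $j$ be least such that $v_1,\dots,v_j$ span at least $r$ extra edges, and delete extra edges at $v_j$ until exactly $r$ remain. We obtain a subgraph $F$ of $\overline G$ with $j$ vertices and exactly $kj$ edges, in which $Q_2,\dots,Q_j$ are still cliques.

We claim that up to isomorphism there are at most $C^j$ such graphs $F$, where $C$ depends only on $k$. Direct each edge toward its earlier endpoint, so that all outdegrees are at most $k+r$. Let the \emph{parent} of $v_i$ be the last vertex of $Q_i$. The other vertices of $Q_i$ are then out-neighbors of the parent. The parents define a tree rooted at $v_1$. There are at most $4^j$ rooted trees on $j$ vertices up to isomorphism, and we fix a labeling of each. Now record
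\begin{itemize}
\item the tree,
\item the $r$ directed extra edges, and
\item for each $v_i\ne v_1$, the subset of $[k+r]$ telling which out-neighbors of its parent, taken in the order of their labels, lie in $Q_i$.
\end{itemize}
These data determine the out-neighbors of every vertex, starting from the root. So there are at most $4^jj^{2r}2^{(k+r)j}\le C^j$ graphs, as claimed.

The probability that $\overline G$ contains one of these graphs is at most
\[
\sum_{j\ge1}C^jn^jq^{kj}=\sum_{j\ge1}(Cnq^k)^j=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phases}]
Part (1) is a case of Proposition~\ref{p:window}. In part (2), the hypothesis of Proposition~\ref{p:injective} holds for each of $1,\dots,k$, and $\mu_0$ is always injective. By Proposition~\ref{p:surjective}, whp $\mu_{k+1}$ is surjective, and hence so are all later maps. For the last assertion take $k=\lfloor1/a\rfloor$.
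\end{proof}

For fixed $p$, injectivity can be proved in every characteristic, by finding maximal independent sets only in the degrees given by Proposition~\ref{p:window} and working locally below them. The local step that we prove uses Proposition~\ref{p:garland}, so \emph{the injectivity assertion of Theorem~\ref{t:main}(2) is claimed only in characteristic zero}; the failure assertion holds over every field.

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
For $k$ in the displayed range we have $k+1=(1+o(1))\log_bn$ and
\[
b^C\log n\le nq^k\le b^{-C}\log^2n.
\]
If $C$ is large, Proposition~\ref{p:window} applies with $\varepsilon=1/2$ to each of these $O(\log\log n)$ values of $k$. A union bound proves the failure assertion.

For injectivity, let $k\ge1$ satisfy $nq^k\ge M\log^2n$, where $M=b^C$. Then $k\le\log_bn$. Let $S$ be an independent $(k-1)$-set. By Chernoff's inequality and Theorem~\ref{t:norm}, there is a constant $c>0$ depending only on $p$ such that the following hold with probability at least $1-\exp(-cM\log^2n)$:
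\begin{itemize}
\item $H_S$ has $m\ge\frac12M\log^2n$ vertices,
\item all its degrees are at least $qm/2$, and
\item its adjacency matrix is $q(J-I)+N$ with $\|N\|\le C_0\sqrt m$, where $J$ is the all-ones matrix.
\end{itemize}
Since $J$ is positive semidefinite, these conditions give
\[
Q_{H_S}(y)\ge\big(qm/2-k(1+C_0\sqrt m)\big)\|y\|^2,
\]
so $H_S$ is $k$-positive if $M$ is large. Over all $k$ there are at most $n^{\log_bn}$ sets $S$. For large $M$ a union bound and Proposition~\ref{p:garland} complete the proof.
\end{proof}

\section{Typical level algebras}

In this section $2\le d\le(\log n)^{1/4}$. A \emph{pair} consists of a graph $G$ on $[n]$ and an ordered partition $V_1,\dots,V_d$ of $[n]$ into possibly empty cliques of $G$. The pair is \emph{good} if for every $i$ and every set $T$ of at most $d$ vertices outside $V_i$, at least $\sqrt n$ vertices of $V_i$ have no neighbor in $T$. A graph is \emph{good} if it occurs in a good pair.

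In a good graph, an independent set with fewer than $d$ elements misses some $V_i$, so it can be extended by one vertex in at least $\sqrt n$ ways. Hence a good graph is well-covered with independence number $d$, and
\begin{equation}\label{e:growth}
i_{k+1}\ge\frac{\sqrt n}{d}\,i_k\qquad\text{for }0\le k<d.
\end{equation}

\begin{lemma}\label{l:good}
The proportion of good graphs among the well-covered graphs on $[n]$ with independence number $d$ tends to $1$.
\end{lemma}

\begin{proof}
Let $P$ be the number of pairs. A partition with parts of sizes $n_1,\dots,n_d$ occurs in $2^a$ pairs, where
\[
2a=n^2-\frac{n^2}{d}-\sum_i\Big(n_i-\frac nd\Big)^2 .
\]
Comparing with a partition into nearly equal parts, we see that the partitions with a part of size less than $n/(2d)$ account for at most $d^n2^{d-n^2/(8d^2)}P$ pairs.

Fix any other partition, and choose the edges between the parts uniformly at random. For given $i$ and $T$, the number of vertices of $V_i$ with no neighbor in $T$ is binomial with mean at least $n/(2^{d+1}d)=n^{1-o(1)}$. There are at most $d(n+1)^d$ choices of $i$ and $T$. By Chernoff's inequality, we conclude that in total at most $\exp(-\sqrt n)P$ pairs are not good.

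Next, a good graph occurs in at most $d!$ pairs. Indeed, let $u,v$ lie in the same part of a good pair, say in $V_1$. We can successively choose $w_i\in V_i$ for $2\le i\le d$ so that both $\{u,w_2,\dots,w_d\}$ and $\{v,w_2,\dots,w_d\}$ are independent. Then $u$ and $v$ lie in the same part of every partition of $G$ into $d$ cliques. Such a partition has no empty part, since $\alpha(G)=d$, so it is a reordering of $V_1,\dots,V_d$.

Thus there are at least $P/(2\cdot d!)$ good graphs, while at most $\exp(-\sqrt n)P=o(P/d!)$ other graphs have a vertex set that is a union of $d$ cliques. By Theorem~\ref{t:kpr}, almost all graphs with $\alpha(G)\le d$ are good. The graphs in the statement include all good graphs and satisfy $\alpha(G)\le d$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:level}]
By Lemma~\ref{l:good} we may assume that $A=A(G)$ comes from a good pair. Let $d/2\le k<d$. By \eqref{e:growth}, $\mu_k$ is not surjective. Put $L_i=\sum_{v\in V_i}x_v$. Then $L=L_1+\dots+L_d$, and $L_i^2=0$ because $V_i$ is a clique. Hence $L$ annihilates
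\[
f=\prod_{i=1}^{d-k}(L_{2i-1}-L_{2i})\prod_{i=2(d-k)+1}^{d}L_i\ \in A_k .
\]
There is an independent set meeting every $V_i$, so some basis monomial occurs in $f$ with coefficient $1$. Thus $f\ne0$, and $\mu_k$ is not injective.
\end{proof}

The Roller Coaster algebras of \cite{HN} are Nagata idealizations of level algebras $A(G)$. They realize every ordering of the first half of the Hilbert function. We can now say which ordering is typical.

\begin{corollary}
Let $A$ be chosen as in Theorem~\ref{t:level}, with $d\ge3$. Then whp the Hilbert function of its Nagata idealization, a Gorenstein algebra of socle degree $d+1$, satisfies
\[
h_1>h_2>\dots>h_{\lfloor(d+1)/2\rfloor}.
\]
In particular, this Gorenstein algebra is not unimodal and fails the WLP.
\end{corollary}

\begin{proof}
We have $h_k=i_k+i_{d+1-k}$ by \cite[Lemma 4.5]{HN}. If $1\le k<\lfloor(d+1)/2\rfloor$, then $k+1\le d-k$. For a good graph, \eqref{e:growth} gives $h_k>i_{d+1-k}>2i_{d-k}\ge h_{k+1}$.
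\end{proof}

\begin{remark}
Theorem~\ref{t:level} does not decide what happens when the socle degree is not prescribed. Split $[n]$ into about $\sqrt n$ cliques of nearly equal size, and require one vertex of each clique to have no neighbors outside it. This is the clique-whiskering of Cook and Nagel \cite{CN}. It fixes only $O(n^{3/2})$ pairs of vertices, and every choice of the remaining edges gives a well-covered graph. So most well-covered graphs lie outside the range of Theorem~\ref{t:kpr}, and we do not know their typical structure.
\end{remark}

\begin{conjecture}\label{c:level}
Among all well-covered graphs $G$ on $[n]$, the proportion for which $A(G)$ has the WLP tends to $0$.
\end{conjecture}

\medskip
\noindent\textbf{Correction on the characteristic.} The injectivity assertion in Theorem~\ref{t:main}(2) must be read with the hypothesis that $\K$ has characteristic zero. The sentence before its proof saying that injectivity can be proved in every characteristic is not proved here and should be disregarded. All assertions that a map fails to have maximal rank, and hence that the WLP fails, hold over every field as stated.

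\end{document}
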